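\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\rmax}{\operatorname{\widetilde{\max}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
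\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Open sets of K\"ahler forms without even a weak SYZ fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge3$ we construct a complete exact K\"ahler form of bounded geometry on $(\C^*)^n$ that is symplectomorphic to the flat one but has no embedded special Lagrangian torus. The obstruction is stable under perturbation and can be transplanted into compact manifolds. We obtain an open set of K\"ahler forms on $\PP^n$ for which all special Lagrangian tori in the complement of the toric boundary together occupy an arbitrarily small fraction of the volume. For tori in the SYZ class, the same holds on every projective log Calabi--Yau pair with maximal boundary and, with respect to the Calabi--Yau measure, in every polarized maximal degeneration, provided the dimension is at least three. Thus even the weak SYZ conjecture fails for generic K\"ahler metrics. The metrics we construct are not Ricci-flat.
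\end{abstract}

\section{Introduction}\label{sec:introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed that a Calabi--Yau manifold near a maximal degeneration is swept out by special Lagrangian tori, and that its mirror is a moduli space of these tori with flat line bundles. The special Lagrangian condition makes sense for every K\"ahler form, and the proposal has long been studied in this generality. Joyce asked for the SYZ conjecture to be proved or disproved when the K\"ahler form is generic in its class \cite[Problem~8.8]{Joyce}. Auroux extended the proposal to the complement of an anticanonical divisor $D$ in a compact K\"ahler manifold $Y$, using the restriction of a K\"ahler form on $Y$ \cite[Conjecture~1.1]{Auroux}.

Yuan \cite{Yuan} recently found an exact K\"ahler form on $(\C^*)^2$ with no global special Lagrangian fibration. His metric is incomplete and does not extend to a K\"ahler metric on the standard toric compactification. Its special Lagrangian tori still fiber an open dense set, so the difficulty lies entirely with the singular fibers. He suggests that one may have to keep track of the compactification. This leaves two basic questions. Does a fibration exist when the K\"ahler form comes from a compact manifold? If not, do special Lagrangian tori at least fill most of the space? We show that in every dimension $n\geq3$ both answers are negative, for open sets of K\"ahler forms.

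Let $\Omega$ be a holomorphic volume form on a K\"ahler manifold $(X,\omega)$ of dimension $n$. By a \emph{special Lagrangian torus} we mean an embedded Lagrangian $n$-torus $L$ on which $\Omega$ has constant argument. Any phase is allowed. Its \emph{period} is $|\int_L\Omega|$.

Our model is the algebraic torus $(\C^*)^n=\C^n/\Z^n$. We write $z=x+iy$ for the coordinates on $\C^n$, so that the multiplicative coordinates are $w_j=e^{-2\pi iz_j}$, and set
\begin{equation}\label{eq:flat}
\omega_0=\sum_j dx_j\wedge dy_j,\qquad \Omega_0=dz_1\wedge\dots\wedge dz_n,\qquad d^cf=\sum_j(f_{x_j}\,dy_j-f_{y_j}\,dx_j).
\end{equation}
Thus $\Omega_0$ is a constant multiple of the logarithmic volume form, and $\omega_0=dd^c(\frac12|y|^2)$. For $\omega_0$, the tori $\{y=\mathrm{const}\}$ form a special Lagrangian fibration.

\begin{theorem}[No special Lagrangian tori]\label{thm:model}
For every $n\ge3$ there is a K\"ahler form $\omega_{\mathrm{per}}=\omega_0+dd^c\phi$ on $(\C^*)^n$, with $\phi$ smooth and periodic under a lattice of translations in $y$, such that $((\C^*)^n,\omega_{\mathrm{per}},\Omega_0)$ contains no special Lagrangian torus.
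\end{theorem}

Periodicity makes this metric complete, with bounded geometry. Moser's theorem on the compact quotient shows that $\omega_{\mathrm{per}}$ is symplectomorphic to $\omega_0$. So there is a smooth Lagrangian torus fibration, but none of its fibers can be made special.

To state the results for compact manifolds we use the following term.

\begin{definition}\label{def:sparse}
Let $Y$ be a compact manifold with a finite measure $\mathfrak m$. A collection of subsets of $Y$ is \emph{$\varepsilon$-sparse for $\mathfrak m$} if its union lies in a closed set of measure less than $\varepsilon\,\mathfrak m(Y)$.
\end{definition}

Open sets of K\"ahler forms are always taken in the $C^\infty$ topology, within a fixed K\"ahler class.

\begin{theorem}[Log Calabi--Yau pairs]\label{thm:log}
Let $Y$ be a smooth projective variety of dimension $n\ge3$, and let $\Omega$ be a rational $n$-form with no zeros and with simple poles along a divisor $D$. Suppose that $D$ has a simple normal crossing point lying on $n$ components, and let $H$ be an ample line bundle. For all $\varepsilon,A>0$ there is a nonempty open set of K\"ahler forms $\omega\in c_1(H)$ on $Y$ for which the special Lagrangian tori of period at most $A$ in $(Y\setminus D,\omega,\Omega)$ are $\varepsilon$-sparse for $\omega^n$.
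\end{theorem}

The period depends only on the homology class. The theorem therefore applies to any prescribed class, in particular to that of the small torus around the crossing point, which is the expected class of the SYZ fibers. In the toric case no restriction on the class is needed.

\begin{corollary}[Toric varieties]\label{cor:toric}
Let $Y$ be a smooth projective toric variety of dimension $n\geq3$, for instance $\PP^n$, and let $0<\varepsilon<1$. Every ample class contains a nonempty open set of K\"ahler forms $\omega$ on $Y$ for which the collection of all special Lagrangian tori in $((\C^*)^n,\omega,\Omega_0)$ is $\varepsilon$-sparse for $\omega^n$. For these forms there is no special Lagrangian torus fibration with dense regular locus, whatever singular fibers are allowed, compact or not.
\end{corollary}

For a polarized maximal degeneration, the \emph{weak} or \emph{metric} SYZ conjecture asks for a special Lagrangian torus fibration on an open set carrying all but $\varepsilon$ of the measure $|\Omega_t\wedge\overline\Omega_t|$. For the Ricci-flat metric this is now a theorem, by work of Li and of Blum--Liu; see \cite{Li} and the statement in \cite[Theorem~3.2]{EngelMauri}. Elsewhere in the same K\"ahler class the opposite happens.

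\begin{theorem}[Maximal degenerations]\label{thm:compact}
Let $(X_t,H,\Omega_t)$ be a polarized maximal degeneration of Calabi--Yau manifolds of dimension $n\geq3$, with vanishing torus $T_t$, and let $\varepsilon,A>0$. For all sufficiently small $t\neq0$ there is a nonempty open set of K\"ahler forms $\omega\in c_1(H)$ on $X_t$ for which the special Lagrangian tori of period at most $A\,|\int_{T_t}\Omega_t|$ are $\varepsilon$-sparse for $|\Omega_t\wedge\overline\Omega_t|$.
\end{theorem}

The definitions are recalled in Section~\ref{sec:global}. The theorem applies, for example, to the Dwork family of quintic threefolds.

The idea is to force every candidate torus to cross itself. In Section~\ref{sec:construction} we change the flat K\"ahler form of $\C^n$ inside a ball so that the exterior part of $\R^n$ continues through the ball as an \emph{immersed} special Lagrangian plane with two transverse double points. Section~\ref{sec:comparison} proves a Floer-theoretic comparison principle for immersed barriers. In Section~\ref{sec:local} we use it to show that a special Lagrangian torus which approaches the ball along $\R^n$ must follow the immersed plane, and that an embedded torus cannot do so. Section~\ref{sec:periodic} arranges small copies of the ball so that every special Lagrangian torus would approach one of them in this way. Section~\ref{sec:global} transfers the resulting metric to compact manifolds.

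\paragraph*{\normalfont\itshape Significance and scope.}
Corollary~\ref{cor:toric} shows that the fibration sought in Auroux's program can fail to exist in its most basic example, so a compactification alone does not remove the problem found in \cite{Yuan}. Since the sets of K\"ahler forms are open, no genericity assumption removes it either, and Theorem~\ref{thm:compact} disproves the SYZ conjecture for generic K\"ahler forms, with fibers in the vanishing class. It also shows that the metric SYZ theorem depends on the Ricci-flat metric, and is not a property of the degeneration and its polarization alone.

We make no claim about Ricci-flat metrics, and we do not exclude immersed special Lagrangian tori. The method does not apply to surfaces, where special Lagrangians of the same phase intersect positively and cannot have a cancelling pair of double points.

Bryant \cite{Bryant} and Matessi \cite{Matessi} observed that, in germs of Calabi--Yau manifolds, the deformations of a special Lagrangian torus need not foliate. In our examples the tori themselves are missing. Several ingredients are adapted from earlier work. The vector field of Lemma~\ref{lem:field} is built by Calabi's method \cite{Calabi}, and the use of polynomial convexity to produce K\"ahler forms follows Duval and Sibony \cite{DuvalSibony}. The degree argument in Section~\ref{sec:comparison} comes from the uniqueness theorem of Thomas and Yau \cite{ThomasYau} (see also \cite{IJS}), and our reduction to embedded Lagrangians is a form of the symplectization trick \cite{Chekanov}. Identity \eqref{eq:flux} is the computation behind \cite[Lemma~3.1]{Yuan}. The concentration of volume in the proof of Theorem~\ref{thm:log} follows Witt Nystr\"om \cite{WittNystrom}.

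\section{Construction of the local K\"ahler form}\label{sec:construction}

From now on $n\geq3$. We write $B_1$ for the open unit ball in $\C^n$. We write $\rmax$ for the regularized maximum \cite[Lemma~I.5.18]{Demailly}. It preserves smoothness and strict plurisubharmonicity, and it equals the maximum wherever its two arguments differ by more than a prescribed small amount.

\begin{definition}\label{def:admissible}
Let $d\lambda$ be a symplectic form. A Lagrangian immersion $\iota$ of a connected manifold is \emph{$\lambda$-admissible} if there is a smooth, compactly supported homotopy of Lagrangian immersions $\iota_s$, $0\le s\le1$, with $\iota_s^*\lambda=dh_s$, such that $\iota_0$ is an embedding, $\iota_1=\iota$, and every map $(\iota_s,h_s)$ is injective.
\end{definition}

In other words, the double points can be removed by an isotopy of the Legendrian lift. In a simply connected ambient manifold the choice of $\lambda$ does not matter.

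\begin{proposition}[An immersed special Lagrangian plane]\label{prop:plane}
There are a K\"ahler form $\omega_*=\omega_0+dd^c\phi_*$ on $\C^n$, with $\phi_*\in C_c^\infty(B_1)$, and an immersion $\iota:\R^n\to\C^n$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $\iota^*\omega_*=0$, and $\iota^*\Omega_0$ is real and positive.
\item $\iota$ maps $\{|x|<1\}$ into $B_1$, and $\iota(x)=x$ outside a compact subset of $\{|x|<1\}$.
\item $\iota$ has exactly two double points, and they are transverse.
\item Every $\omega_*$-Lagrangian immersion that is uniformly $C^1$-close to $\iota$ is admissible, through a homotopy taking place inside $B_1$.
\end{enumerate}
\end{proposition}

In suitable volume-preserving holomorphic coordinates, $\R^n$ looks like two parallel sheets in a flat cylinder. We will push one sheet through the other. The first lemma describes the displacement to leading order. Put $Q=[-1,1]^n$ and $I=[-\pi/4,3\pi/2]$, and denote points of $\R^n$ by $\xi$.

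\begin{lemma}\label{lem:field}
There are a constant $\kappa>0$, a smooth function $u$, a divergence-free vector field $Y$, and a smooth field $g$ of positive definite symmetric matrices on $\R^n$ such that:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $gY=\nabla u$ and $Y_1\in\Int I$. Outside a compact set, $Y=\pi e_1$ and $g$ is constant.
\item $Y$ has exactly two zeros, both in $\{\xi_1=0\}$. Near each zero $p$ we have $g=\Id$ and $Y=A_p(\xi-p)$, with $A_p$ diagonal, invertible and trace-free.
\item $u-\kappa\xi_1$ is supported in $\Int Q$. On $Q$ we have $|Y|<\frac12$ and $|\kappa g^{-1}e_1|<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modify the function $\xi_1$ inside $\Int Q$ by creating a cancelling pair of critical points of indices $1$ and $2$, and call the result $u_*$. Since $n\geq3$, neither point is a local extremum. By the Morse lemma and a diffeomorphism supported in $\Int Q$, we may assume that both points lie in $\{\xi_1=0\}$, and that near each of them $u_*$ is a quadratic polynomial with diagonal trace-free Hessian.

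We first find a compactly supported divergence-free field $V$ that equals $\nabla u_*$ near the critical points and satisfies $du_*(V)>0$ on the rest of $Q$. Let $q\in Q$ be a regular point. The stable and unstable manifolds of $u_*$ have measure zero, and all other gradient trajectories leave $Q$ in both time directions. Hence $q$ lies on a piecewise smooth path along which $du_*>0$ and whose endpoints are outside $Q$. Close this path to a loop $\gamma$ by an arc in $\R^n\setminus Q$. For a mollifier $\varrho\geq0$ with small support and $\varrho(0)>0$, the field
\[
V_\gamma(\xi)=\oint\varrho(\xi-\gamma(s))\,\dot\gamma(s)\,ds
\]
is divergence-free and vanishes near the critical points. Moreover $du_*(V_\gamma)\ge0$ on $Q$, with strict inequality near $q$. Near each critical point the $(n-1)$-form dual to $\nabla u_*$ is closed. Cutting off a primitive gives a compactly supported divergence-free field $V_0$ equal to $\nabla u_*$ near both points. By compactness we may take $V=V_0+C\sum V_\gamma$, with a finite sum and $C$ large.

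Next choose $b\in C_c^\infty(\R^n)$, even in $\xi_2$, with $0\le b\le1$ and $b^{-1}(1)=Q$. Choose an even function $\beta\geq0$ in $C_c^\infty(\R\setminus[-1,1])$ with integral $1$ and small supremum. Set
\[
\psi=\int_0^{\xi_2}\Bigl(1-b+\beta(\xi_2)\int_\R b\,d\xi_2\Bigr)d\xi_2 .
\]
Then $\psi=0$ on $Q$ and $\psi=\xi_2$ outside a compact set. Also $0\le\partial_2\psi\le\frac54$, and $\partial_2\psi$ vanishes exactly on $Q$. Put
\[
Y=\pi(\partial_2\psi,-\partial_1\psi,0,\dots,0)+\kappa V,\qquad u=\kappa u_* .
\]
Outside $Q$ we have $u_*=\xi_1$, and $V_1>0$ near $\partial Q$. So for small $\kappa$ we have $Y_1\in\Int I$ everywhere, and $du(Y)>0$ except at the two critical points. Away from those points the matrix
\[
g=\frac{\nabla u\otimes\nabla u}{du(Y)}+\Id-\frac{Y\otimes Y}{|Y|^2}
\]
is positive definite and satisfies $gY=\nabla u$. Near them $Y=\nabla u$, so a fixed cutoff function lets us interpolate between this matrix and $\Id$. On $Q$ we have $Y=\kappa V$, and $g$ is independent of $\kappa$. Thus (c) holds for small $\kappa$.
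\end{proof}

For small $\eta>0$, the form $\Im\Omega_0$ vanishes on the graph $y=W(\eta x)$ of a vector field $W$ exactly when
\[
E_\eta(W):=\eta^{-1}\Im\det(\Id+i\eta\,DW)=0 .
\]
We have $E_\eta(W)=\dv W+O(\eta^2)$, and $E_\eta(W)=\dv W$ wherever $DW$ has rank at most two. In this section, $O(\eta^2)$ estimates hold in every $C^k$ norm.

\begin{lemma}\label{lem:exact}
For small $\eta$ there is a vector field $Y^\eta=Y+O(\eta^2)$ with $E_\eta(Y^\eta)=0$. It equals $\pi e_1$ outside a fixed compact set, and it equals $\eta^{-1}\tan(\eta A_p)(\xi-p)$ on a fixed neighborhood of each zero $p$ of $Y$.
\end{lemma}

\begin{proof}
Use a cutoff to replace $Y$ by the stated linear field near each zero. This gives $W=Y+O(\eta^2)$ such that $E_\eta(W)=O(\eta^2)$ has compact support. Since $A_p$ is trace-free, $E_\eta(W)$ vanishes near the zeros.

The operator $E_\eta$ is affine in the first component. Precisely, $E_\eta(W+Ze_1)=E_\eta(W)+\Xi(Z)$, where the vector field $\Xi$ is defined by
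\[
\Xi(Z)\,d\xi_1\wedge\dots\wedge d\xi_n=dZ\wedge\Re\bigwedge_{j\ge2}d(\xi_j+i\eta W_j).
\]
Here $\Xi=\partial_1+O(\eta^2)$, and $\Xi=\partial_1$ outside a fixed compact set. Fix a bump function $b_0$ on $\{\xi_1=0\}$ of integral $1$, supported away from the zeros. Solve $\Xi(Z)=-E_\eta(W)$ along the flow lines of $\Xi$, with initial value $cb_0$ on $\{\xi_1=0\}$. Then $Z$ vanishes near the zeros, and for $\pm\xi_1$ large it equals a compactly supported function $h_\pm(\xi_2,\dots,\xi_n)$. By Stokes' theorem,
\[
\int h_+-\int h_-=\int\Xi(Z)=-\int E_\eta(W)=0 .
\]
The common value $\int h_\pm$ is an affine function of $c$, with slope $1+O(\eta^2)$ and constant term $O(\eta^2)$. Choose $c=O(\eta^2)$ so that it vanishes.

It remains to remove the two tails. Write $h_+=\sum_{j\ge2}\partial_jk_j$, where the functions $k_j(\xi_2,\dots,\xi_n)=O(\eta^2)$ have fixed compact support. Let $\chi_2(\xi_1),\dots,\chi_n(\xi_1)$ pass from $1$ to $0$ on pairwise disjoint intervals far to the right. For large $\xi_1$ replace $W+Ze_1$ by
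\[
\pi e_1+\sum_{j\geq2}\bigl(\chi_j\,\partial_jk_j\,e_1-\chi_j'\,k_j\,e_j\bigr).
\]
This field is divergence-free and locally has at most two nonzero components, so it solves $E_\eta=0$. Treat $h_-$ in the same way.
\end{proof}

For small $\eta$, the fields $Y^\eta$ and $Y$ have the same zeros. In the cylinder $\mathcal C=(\C/2\pi i\Z)\times\C^{n-1}$ consider the two sheets
\[
\Gamma_0=\{y=0\},\qquad\Gamma_1=\{y=Y^\eta(\eta x)\}.
\]
They meet transversely in two points, and $\Omega_0$ is real and nonzero on each. Put $r=1+\sup|Y|$ and $\mathcal C_r=\{|y_j|\le r\text{ for }j\geq2\}\subset\mathcal C$.

\begin{lemma}\label{lem:cylinder}
For small $\eta$ there is a strictly plurisubharmonic function $\Phi$ near $\mathcal C_r$ such that $\Gamma_0$ and $\Gamma_1$ are Lagrangian for $dd^c\Phi$, and some Hamiltonian isotopy with compact support in $\Int\mathcal C_r$ displaces $\Gamma_1$ from $\Gamma_0$.
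\end{lemma}

\begin{proof}
We use the variables $\xi=\eta x$ and $y$, and regard $I$ as an arc of $\R/2\pi\Z$. Let $\chi(y_1)\in[0,1]$ equal $1$ near $I$ and be supported in a slightly larger arc. Set
\[
\Phi_0=\tfrac12\chi\,\langle g(\xi)y,y\rangle+\tfrac12(1-\chi)(y_2^2+\dots+y_n^2).
\]
Let $q(y_1)\geq0$ be a smooth periodic function with zero set $I$. There is a function $\Theta$ on $\C/2\pi i\Z$ with Laplacian $q$, namely a multiple of $x_1^2$ plus a periodic function of $y_1$. Four times the complex Hessian of $\Phi_0+C\Theta$ is
\[
D_y^2\Phi_0+Cq\,e_1\otimes e_1+O(\eta).
\]
The matrix $D^2_y\Phi_0$ is positive definite near $\{q=0\}$, and its restriction to $e_1^\perp$ is positive definite everywhere. It does not depend on $\xi$ outside a compact set. We can therefore fix $C$ so large that $\Phi_0+C\Theta$ is uniformly strictly plurisubharmonic near $\mathcal C_r$ for all small $\eta$.

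Both sheets lie in $\{y_1\in\Int I\}$, where $dd^c\Theta=0$. For any function $f(\xi,y)$,
\begin{equation}\label{eq:slow}
\eta\,d^cf=-f_y\cdot d\xi+\eta^2f_\xi\cdot dy .
\end{equation}
Thus $d^c\Phi_0$ vanishes on $\Gamma_0$. Modify $u$ near the two zeros to obtain $u^\eta=u+O(\eta^2)$ with $\nabla u^\eta=Y^\eta$ there. Since $gY=\nabla u$, we have
\[
\eta\,d^c\Phi_0|_{\Gamma_1}=-du^\eta+\sigma\cdot d\xi,
\]
where $\sigma=O(\eta^2)$ is supported in a fixed compact set that avoids the zeros. Let $\tilde\chi(\xi,y)$ be a cutoff independent of $\eta$, supported in $\{y_1\in\Int I\}$ and away from $\Gamma_0$, and equal to $1$ near the part of $\Gamma_1$ over that compact set. Put
\[
\Phi_1=\tilde\chi\,\langle v(\xi),y-Y^\eta(\xi)\rangle,\qquad v=\bigl(\Id+\eta^2((DY^\eta)^{\mathsf T})^2\bigr)^{-1}\sigma .
\]
By \eqref{eq:slow}, $\eta\,d^c\Phi_1|_{\Gamma_1}=-\sigma\cdot d\xi$. Since $\Phi_1=O(\eta^2)$, the function $\Phi=\Phi_0+C\Theta+\Phi_1$ is strictly plurisubharmonic, and it makes both sheets Lagrangian.

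As $\eta\to0$, on $\{y_1\in\Int I\}$ the form $\eta\,dd^c\Phi$ converges smoothly to $\sum d\xi_j\wedge dp_j$, where $p=gy$. The sheet $\Gamma_1$ converges to $\{p=\nabla u\}$. By Lemma~\ref{lem:field}(c), the graphs $p=(1-s)\nabla u+s\kappa e_1$, $0\le s\le 1$, move only inside $\{\xi\in Q,\ |y|<\frac12\}$. For the limiting form they are therefore generated by a Hamiltonian supported in $\{\xi\in Q,\ |y|\le\frac34\}$. The last graph is disjoint from $\Gamma_0$. For small $\eta$, the flow of the same Hamiltonian with respect to $\eta\,dd^c\Phi$ still displaces $\Gamma_1$ from $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Fix a small $\eta$. Choose $R$ so large that the interior of $K=\mathcal C_r\cap\{|x_j|\le R\text{ for all }j\}$ contains the support of the Hamiltonian isotopy and the closure of the set where $\Gamma_1$ differs from $\{y=\pi e_1\}$. The map
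\[
F(z)=\bigl(e^{z_1},\,e^{-z_1}(z_2+2R),\,z_3,\dots,z_n\bigr)
\]
is a biholomorphism $\mathcal C\to\C^*\times\C^{n-1}$. It satisfies $F^*\Omega_0=\Omega_0$ and $F^{-1}(\R^n)=\{y=0\}\cup\{y=\pi e_1\}$. So $\R^n\cap F(K)$ consists of two disjoint closed cells $D_0$ and $D_1$. Define $\iota$ on $D_1$ by
\[
\iota\bigl(F(x+i\pi e_1)\bigr)=F\bigl(x+iY^\eta(\eta x)\bigr),
\]
and let $\iota$ be the inclusion elsewhere. Then (iii) holds. The form $\iota^*\Omega_0$ is real and nowhere zero, hence positive.

The set $F(K)$ is invariant under complex conjugation, and we claim that it is polynomially convex. In coordinates $\zeta$ on the target, it is defined by $e^{-R}\le|\zeta_1|\le e^R$ and by the requirement that $\zeta_1\zeta_2,\zeta_3,\dots,\zeta_n$ lie in certain rectangles. All these conditions except $|\zeta_1|\geq e^{-R}$ clearly pass to the polynomial hull. The rectangle containing $\zeta_1\zeta_2$ omits $0$. By Runge's theorem, $1/\zeta_1=\zeta_2/(\zeta_1\zeta_2)$ is then a uniform limit of polynomials on the hull, so the remaining condition passes to the hull as well.

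Consequently there is a smooth plurisubharmonic function $\rho\geq0$ on $\C^n$ that vanishes exactly on $F(K)$ and is strictly plurisubharmonic elsewhere \cite[Theorem~1.3.8]{Stout}. Average $\rho$ under conjugation, and then take its regularized maximum with $c|\zeta|^2-c'$ in a large spherical shell. We may thus assume that $\rho$ is conjugation-invariant and equals $c|\zeta|^2-c'$ near infinity. Then $\iota^*d^c\rho=0$, since $d^c\rho$ restricts to zero on $\R^n$ and vanishes on $F(K)$.

Let $\phi_0$ be a compactly supported function equal to $\Phi\circ F^{-1}$ near $F(K)$. Near $D_i$, the form $\iota^*d^c\phi_0$ has a primitive $h^{(i)}$. Given a constant $C_0$, choose $h\in C_c^\infty(\R^n)$ equal to $h^{(0)}$ near $D_0$ and to $h^{(1)}+C_0$ near $D_1$. The form $\iota^*d^c\phi_0-dh=\sum\sigma_j\,dx_j$ has compact support disjoint from $D_0\cup D_1$. Add to $\phi_0$ the function $\sum\sigma_j(\Re\zeta)\Im\zeta_j$, cut off near this support. The result $\phi_1$ is unchanged near $F(K)$ and satisfies $\iota^*d^c\phi_1=dh$. For large $C$, the function $\phi=\phi_1+C\rho$ is strictly plurisubharmonic, and
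\[
\phi=\Phi\circ F^{-1}\ \text{on }F(K),\qquad\iota^*d^c\phi=dh .
\]

Move $\iota|_{D_1}$ by the isotopy of Lemma~\ref{lem:cylinder}, leaving the rest of $\iota$ fixed. This deforms $\iota$ to an embedding. Along the way, double points occur only between $D_0$ and $D_1$, and $h$ changes by an amount independent of $C_0$. If $C_0$ is large, the primitive takes different values on the two branches of every double point, so $\iota$ is admissible. Being an embedding is a $C^1$-open condition, so the same homotopy works for all nearby Lagrangian immersions.

Finally, $dd^c\phi=4Cc\,\omega_0$ near infinity. Dividing by $4Cc$ and dilating $\C^n$ gives $\omega_*$ and $\iota$.
\end{proof}

\section{Special Lagrangian tori and immersed barriers}\label{sec:comparison}

Throughout this section, $M$ is a tube $\{|y-y_0|<R\}$ in $\C^n/\ell\Z^n$, where $\ell>0$ and $0<R\le\infty$, and $\omega=dd^c\Phi$ is a K\"ahler form on $M$. Let $T=\{y=y_0\}$. A \emph{phase function} of an oriented Lagrangian immersion is a continuous real-valued argument of the pullback of $\Omega_0$.

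Every compact subset of $M$ can be regarded as lying in $T^*\T^n$. Indeed, take the regularized maximum of $\Phi$ and $c|y-y_0|^2-c'$ in a shell outside the subset. This gives a K\"ahler potential on $\C^n/\ell\Z^n$ that is standard near infinity, and Moser's isotopy identifies the associated form with the canonical one. The grading defined by $\Omega_0$ becomes homotopic to the standard grading. After a translation in the fibers, any given primitive $\lambda$ becomes the canonical one up to an exact form. We may therefore use the following result of Fukaya--Seidel--Smith \cite{FSS} and Nadler \cite{Nadler}, in the generality obtained by Abouzaid \cite{Abouzaid}. Coefficients are in $\mathbb F_2$.

\begin{theorem}\label{thm:nearby}
If $L\subset T^*\T^n$ is a closed connected embedded exact Lagrangian with vanishing Maslov class, then its inclusion is a homotopy equivalence. For any two such Lagrangians, $HF^*(L,L')$ is isomorphic to $H^*(\T^n)$ up to a shift of degree.
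\end{theorem}

\begin{lemma}\label{lem:class}
Every special Lagrangian torus $L\subset(M,\omega,\Omega_0)$ is exact for some primitive $\lambda$ of $\omega$. With a suitable orientation, it has phase $0$ and is homologous to $T$.
\end{lemma}

\begin{proof}
The number $\int_L\Omega_0$ is nonzero and lies in $\ell^n\Z$. So we may orient $L$ to have phase $0$, and then the projection $L\to T$ has positive degree. Hence $H^1(M;\R)\to H^1(L;\R)$ is an isomorphism, and $L$ is exact for a suitable primitive. The degree is one by Theorem~\ref{thm:nearby}.
\end{proof}

\begin{lemma}\label{lem:degrees}
Let $L$ and $\lambda$ be as in Lemma~\ref{lem:class}. Let $\jmath:N\to M$ be a $\lambda$-admissible immersion of a closed manifold that has a phase function and is transverse to $L$. Then there are two points of $\jmath^{-1}(L)$ whose Floer degrees differ by $n$.
\end{lemma}

\begin{proof}
Work in $T^*\T^n$. Write the homotopy of Definition~\ref{def:admissible} as $\jmath_s=(q_s,p_s)$, with $p_s\cdot dq_s=dh_s$. For smooth functions $f:S^1\to(0,\infty)$ and $s:S^1\to[0,1]$, define $\hat\jmath_{f,s}:N\times S^1\to T^*\T^n\times T^*S^1$ by
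\[
\hat\jmath_{f,s}(v,\tau)=\bigl(q_s,\ fp_s;\ \tau,\ f'h_s+fs'(\partial_sh_s-p_s\cdot\partial_sq_s)\bigr),\qquad s=s(\tau).
\]
This is an immersion, and it pulls the canonical primitive back to $d(fh_s)$.

Choose $s$ supported in an arc and equal to $1$ near a point $\tau_0$. Choose $f=e^{k(\tau-\tau_0)}$ on that arc. The triples $(s,v,v')$ with $v\neq v'$ and $\jmath_s(v)=\jmath_s(v')$ form a compact set, on which $|h_s(v)-h_s(v')|$ has a positive lower bound. For large $k$, the last coordinate therefore separates all double points of the $\jmath_s$, and $\hat\jmath_{f,cs}$ is an embedding for every $c\in[0,1]$. Since $\jmath_0$ is an embedding, so is $\hat\jmath_{f,0}$ for every positive $f$. Thus the image $\hat N$ of $\hat\jmath_{f,s}$ is exact isotopic, hence Hamiltonian isotopic, to $\jmath_0(N)\times S^1$. It follows that
\[
HF^*(\hat N,\,L\times T^*_{\tau_0}S^1)\cong HF^*(\jmath_0(N),L).
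\]
By Theorem~\ref{thm:nearby}, this group is nonzero in two degrees that differ by $n$.

The intersection points on the left are transverse and correspond to the points of $\jmath^{-1}(L)$. Deforming $k$ to $0$ turns $\hat\jmath_{f,s}$ near $N\times\{\tau_0\}$ into the product of $\jmath$ with the zero section, without losing transversality. So the degrees agree up to a common shift.
\end{proof}

\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $L$ and $\lambda$ be as in Lemma~\ref{lem:class}. Let $\jmath:N\to M$ be a $\lambda$-admissible immersion of a closed manifold, with phase function $\theta$. If $0\le\theta<\pi$ on a neighborhood of $\jmath^{-1}(L)$, then $\jmath(N)\subset L$.
\end{proposition}

\begin{proof}
Write $\jmath^*\Omega_0=\rho e^{i\theta}\vol$, where $\vol$ is the induced volume form. By Cartan's formula, under an exact deformation with initial velocity $J\nabla f$ the phase changes at the rate
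\begin{equation}\label{eq:linearization}
\mathcal Lf=\rho^{-1}\dv(\rho\nabla f).
\end{equation}
Suppose that the closed set $Z=\jmath^{-1}(L)$ is not all of $N$. Choose a function that is positive on $Z$ and has integral zero against $\rho\vol$. As $N$ is connected, this function has the form $\mathcal Lf$. Deform $\jmath$ by $f$ for a short time, and then make a much smaller exact perturbation to achieve transversality. The new immersion is admissible, and its phase lies in $(0,\pi)$ at every intersection with $L$. The Floer degree of such a point is
\[
\frac1\pi(\alpha_1+\dots+\alpha_n+\theta),
\]
where $\alpha_j\in(0,\pi)$ are the characteristic angles between the two tangent planes \cite{ThomasYau,IJS}. All degrees therefore lie in $\{1,\dots,n\}$, contradicting Lemma~\ref{lem:degrees}.
\end{proof}

\section{The local obstruction}\label{sec:local}

For any K\"ahler form, $\Re\Omega_0$ is a calibration for the conformal metric in which $\Omega_0$ has its Euclidean norm. The calibrated planes are the Lagrangian planes of phase $0$ \cite{HarveyLawson,Joyce}. A \emph{special Lagrangian cycle} is a calibrated locally integral current $S$ with $\partial S=0$. Its mass measure in the conformal metric is $\mu_S(U)=\int_{S\res U}\Re\Omega_0$. We write $\|S\|$ for its Euclidean mass measure.

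We use the following standard consequences of the compactness theorem, the monotonicity formula and Allard's theorem \cite{Simon}. A special Lagrangian cycle has density at least one at each point of its support. If the K\"ahler forms converge smoothly, then special Lagrangian cycles of locally bounded mass subconverge to a special Lagrangian cycle. The mass measures and the supports converge locally, and the convergence is smooth near regular points of multiplicity one.

For a symmetric matrix $B$ with eigenvalues $b_j$, put $\Theta(B)=\sum\arctan b_j$. The graph $y=\nabla u(x)$ has phase $\Theta(D^2u)$. The function $\Theta$ is odd, and its derivative $(\Id+B^2)^{-1}$ is positive definite.

Let $C^{k,\alpha}_\gamma$ be the weighted H\"older space of functions on $\R^n$ of order $|x|^\gamma$, and fix $\gamma=\frac52-n\in(2-n,0)$.

\begin{lemma}\label{lem:deformation}
There is $\delta\in(0,1)$ with the following property. For $|a|<\delta$ and every sufficiently small smooth $\vartheta\in C^{0,\alpha}_{\gamma-2}$, there is an $\omega_*$-Lagrangian immersion $\iota_{a,\vartheta}:\R^n\to\{|y|<2\}$ with phase function $\vartheta$. It depends continuously on $(a,\vartheta)$ in the uniform $C^1$ topology. It has exactly two double points, both transverse, and it is admissible through a homotopy inside $B_1$. For $|x|\geq2$ it is the graph of $\nabla u$, where
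\begin{equation}\label{eq:end}
\nabla u\to a,\qquad|D^2u|=O(|x|^{-n/2})\qquad\text{as }|x|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\iota$ to a symplectic immersion $\mathcal W(x,p)$ of a neighborhood of the zero section of $T^*\R^n$, with $\mathcal W(x,p)=x+ip$ for $|x|\geq1$. For small $a\in\R^n$ and $f\in C^{2,\alpha}_\gamma$, consider the immersion $x\mapsto\mathcal W(x,a+\nabla f(x))$. Its phase lies in $C^{0,\alpha}_{\gamma-2}$ and depends smoothly on $(a,f)$. The derivative in $f$ at the origin is the operator \eqref{eq:linearization}. Up to a positive factor, this is the Laplacian of a conformal metric that is Euclidean outside a compact set. It is an isomorphism because $2-n<\gamma<0$ \cite{Bartnik}. The lemma now follows from the implicit function theorem, elliptic regularity and Proposition~\ref{prop:plane}, since $\gamma-2\le-n/2$.
\end{proof}

We say that an $n$-cycle in $\C^n$ has a \emph{planar end of height $a$} if, outside a compact set, it is the multiplicity-one graph of $\nabla u$ for a smooth function $u$ satisfying \eqref{eq:end}.

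\begin{lemma}\label{lem:asymptotics}
Suppose that $Z$ has a planar end of height $a$, and that $\Theta(D^2u)=O(|x|^{-n-1})$. Then, for a dimensional constant $c_n>0$,
\[
u=a\cdot x+\mathrm{const}-c_n\Bigl(\int_Z\Im\Omega_0\Bigr)|x|^{2-n}+o(|x|^{2-n}).
\]
\end{lemma}

\begin{proof}
Extend $u-a\cdot x$ to a smooth function $v$ on $\R^n$. We have $\Theta(B)=\operatorname{tr}B+O(|B|^3)$ and $3n/2>n+1$, so $\Delta v=O(|x|^{-n-1})$. The difference between $v$ and the Newtonian potential of $\Delta v$ is harmonic with sublinear growth, hence constant. This gives the expansion with $\int\Delta v$ in place of $\int_Z\Im\Omega_0$.

The cycle $Z$ differs from the graph of $a+\nabla v$ by a compact cycle, so $\int_Z\Im\Omega_0=\int\Im\det(\Id+iD^2v)$. The terms of degree at least three in this integrand are divergences of vector fields of size $O(|\nabla v||D^2v|^2)=o(|x|^{-n})$. They integrate to zero, and what remains is $\int\Delta v$.
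\end{proof}

Let $\mathcal U=\{z\in\C^n:|y_j|<4\text{ for all }j\}$.

\begin{proposition}[Local obstruction]\label{prop:local}
Let $(M_k,\omega_k)$ be tubes as in Section~\ref{sec:comparison}, with $\ell_k\to\infty$, each containing the image of $\mathcal U$. Suppose that the pullbacks of $\omega_k$ converge to $\omega_*$ in $C^\infty_{\mathrm{loc}}(\mathcal U)$. Let $S$ be a special Lagrangian cycle in $(\C^n,\omega_*)$, supported in $\{|y_j|\le1\text{ for all }j\}$, with a planar end of height $a$, where $|a|<\delta$. Then $S$ is not the limit in $\mathcal U$ of the lifts of special Lagrangian tori $L_k\subset M_k$.
\end{proposition}

\begin{proof}
Suppose that it is, and let $N_a$ be the image of $\iota_{a,0}$.

\smallskip\noindent\emph{Step 1: $N_a\subset\spt S$.}
Otherwise there is a ball $V\subset\R^n$ such that $\iota_{a,0}(\overline V)$ misses $\spt S$. Choose a smooth function $h$ that is positive outside $V$, equals $|x|^{-n-1}$ near infinity, and satisfies $\int h\,\iota_{a,0}^*\Omega_0<0$. Fix $t>0$ so small that $|th|<1$ and that $\jmath=\iota_{a,th}$ satisfies
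\[
\jmath(\overline V)\cap\spt S=\varnothing,\qquad\int\jmath^*\Im\Omega_0=\int\sin(th)\,|\jmath^*\Omega_0|<0 .
\]
We will splice $\jmath$ into $L_k$ to obtain a barrier. Let $u_0$ and $u_1$ describe the ends of $S$ and $\jmath$. By Lemma~\ref{lem:asymptotics}, after adding a constant we have
\[
w:=u_1-u_0=(c+o(1))|x|^{2-n},\qquad c>0 .
\]
Put $G(x,s)=\Theta((1-s)D^2u_0+sD^2u_1)$ for $0\le s\le 1$. Then $G(x,0)=0$ and $G(x,1)=t|x|^{-n-1}$. Since $\Theta$ is odd, $\partial_s^2G=O(|x|^{-3n/2})$. We can therefore fix a large $R$, with $\overline V\subset\{|x|<R\}$, and numbers $s_0,s_1$ such that
\begin{equation}\label{eq:annulus}
\partial_sG>0\ \text{ on }\mathcal A\times[0,1],\qquad\max_{|x|=2R}w<s_0<s_1<\min_{|x|=R}w,
\end{equation}
where $\mathcal A=\{R\le|x|\le2R\}$. Let $\chi$ be a smooth convex function with $\chi'=0$ on $(-\infty,s_0]$ and $\chi'=1$ on $[s_1,\infty)$.

On the convex set $\{|x|\le3R,\ |y_j|\le3\}$, Moser's argument gives embeddings $\Psi_k$, converging smoothly to the identity, with $\Psi_k^*\omega_k=\omega_*$. Use $\Psi_k$ as a chart. Over $\mathcal A$, the part of $L_k$ in this chart is the graph of $\nabla u^k$, with $u^k\to u_0$ smoothly. The phase of a gradient graph in the chart is a function $\Theta_k(x,\nabla u,D^2u)$, and $\Theta_k\to\Theta$ smoothly on compact sets. Define
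\[
v^k=u^k+\chi(u_1-u^k)\qquad\text{on }\mathcal A .
\]
By \eqref{eq:annulus}, $\nabla v^k=\nabla u_1$ near $|x|=R$ and $\nabla v^k=\nabla u^k$ near $|x|=2R$. With $s=\chi'(u_1-u^k)\in[0,1]$ we have
\[
\nabla v^k=(1-s)\nabla u^k+s\nabla u_1,\qquad D^2v^k=(1-s)D^2u^k+sD^2u_1+B^k,
\]
where $B^k$ is bounded, positive semidefinite and of rank at most one. Let $G_k(x,s)$ be the value of $\Theta_k$ on these expressions with $B^k$ omitted. Then $G_k(x,0)=0$, and $G_k\to G$ in $C^1$, so $G_k\geq0$ for large $k$. By monotonicity of $\Theta_k$ in its last argument, the graph of $\nabla v^k$ has nonnegative phase. The phase is less than $\pi$, because all but one of the eigenvalues of $D^2v^k$ are small.

Remove the part of $L_k$ in $\{|x|<2R,\ |y_j|\le3\}$. What remains has a single boundary sphere, so it is connected. Cap it off with the disk formed by the graph of $\nabla v^k$ and by $\jmath|_{\{|x|\le R\}}$. We obtain a Lagrangian immersion of a closed connected manifold into $M_k$. Let $\lambda$ be a primitive for which $L_k$ is exact. The new immersion is $\lambda$-exact, since we attached a disk along a connected sphere. It is $\lambda$-admissible by Lemma~\ref{lem:deformation}. For large $k$ its phase lies in $[0,\pi)$ outside $V$, and the image of $\overline V$ misses $L_k$. This contradicts Proposition~\ref{prop:comparison}.

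\smallskip\noindent\emph{Step 2: $S=N_a$.}
The ends of $S$ and $N_a$ are graphs, so they coincide by Step~1. Hence $S-N_a$ is a compact cycle, and by Stokes' theorem $S$ and $N_a$ have equal mass in a large cylinder. Step~1 also gives $\mu_S\geq\mu_{N_a}$. Therefore $S=N_a$, with multiplicity one.

\smallskip\noindent\emph{Step 3: embedded tori cannot converge to $N_a$.}
The convergence is smooth away from the two double points. Let $B$ be a small closed ball around one of them. For large $k$, the intersection $L_k\cap\partial B$ consists of two $(n-1)$-spheres $\Sigma_0$ and $\Sigma_1$ with linking number $\pm1$. They cannot bound disjoint chains in $B$, so some arc in $L_k\cap B$ joins them. They are also joined by an arc in $L_k\setminus\Int B$, obtained by following an arc in $N_a$ that avoids the double points. These arcs form a loop in $L_k$ that crosses $\Sigma_0$ exactly once. But $\Sigma_0$ is null-homotopic in $L_k$, since $\pi_{n-1}(\T^n)=0$ for $n\geq3$. This is a contradiction.
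\end{proof}

\section{The periodic K\"ahler form}\label{sec:periodic}

Fix a number $P\geq8$, to be specified in Lemma~\ref{lem:estimates} in terms of $\omega_*$ only. Choose $a_1,\dots,a_\nu\in\R^n$ so that every point of $\R^n$ is within $\delta/2$ of $\{a_1,\dots,a_\nu\}+P\Z^n$. Choose distinct points $q_1,\dots,q_\nu\in\R^n/\Z^n$. For large $\ell$, define a K\"ahler form on $\C^n/\ell\Z^n$ by
\begin{equation}\label{eq:array}
\omega^\ell=\omega_0+\sum_{k=1}^\nu\sum_{m\in\Z^n}dd^c\phi_*(z-c_{k,m}),\qquad c_{k,m}=\ell q_k+i(a_k+Pm).
\end{equation}
It equals $\omega_0$ outside the union $\mathcal B$ of the disjoint closed unit balls around the centers $c_{k,m}$. These balls form $\nu$ columns, which move apart as $\ell\to\infty$.

Consider the closed forms $\beta_j=\iota_{\partial/\partial x_j}\Im\Omega_0$. Along a Euclidean special Lagrangian plane of phase $0$, the normal component of $\partial/\partial x_j$ is $-J\nabla y_j$, where $\nabla$ now denotes the tangential gradient. On such a plane we therefore have
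\begin{equation}\label{eq:flux}
dy_j\wedge\beta_j=-|\nabla y_j|^2\vol .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $S$ be a special Lagrangian cycle for a K\"ahler form on $\C^n$ or $\C^n/\ell\Z^n$. Suppose that $\spt S\cap\{y_j\geq s_0\}$ is compact, and that the form equals $\omega_0$ along $\spt S\cap\{s_0<y_j<s_1\}$. Then $S\res\{y_j>s\}$ is a cycle for almost every $s\in(s_0,s_1)$. The same holds with $-y_j$ in place of $y_j$.
\end{lemma}

\begin{proof}
Let $\chi$ vanish below $s_0$, be constant above $s_1$, and have positive derivative in between. Evaluate $\partial S=0$ on $\chi(y_j)\beta_j$. By \eqref{eq:flux}, $\nabla y_j=0$ almost everywhere on $S\res\{s_0<y_j<s_1\}$. By the coarea formula, almost every slice vanishes.
\end{proof}

Let $d(x)$ be the distance in $\R^n/\ell\Z^n$ from $x$ to $\{\ell q_1,\dots,\ell q_\nu\}$.

\begin{lemma}\label{lem:estimates}
If $P$ is large enough, there are constants $C$ and $R_0$ such that the following holds for all large $\ell$. Let $S$ be a compact special Lagrangian cycle for $\omega^\ell$ that is homologous to $T$. Then there is $b\in\R^n$ such that:
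\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $\mu_S\{x\in U\}\le|U|+C$ for every Borel set $U\subset\R^n/\ell\Z^n$;
\item $|y-b|\le C$ on $\spt S$;
\item over $\{d>R_0\}$, the cycle $S$ is a smooth graph $y=W(x)$ of multiplicity one, with $|DW|\le Cd^{-n/2}$ and $|W-b|\le Cd^{1-n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal E=\int|\nabla y|^2\,d\|S\|$. We have $\int_Sdy_j\wedge\beta_j=0$, and \eqref{eq:flux} holds outside $\mathcal B$. Hence $\mathcal E\le C_1\mu_S(\mathcal B)$. Every term of $\Re\Omega_0-dx_1\wedge\dots\wedge dx_n$ contains at least two factors $dy_j$, and $S$ projects to $T$ with degree one. Therefore
\begin{equation}\label{eq:excess}
\mu_S\{x\in U\}\le|U|+C_2\,\mu_S(\mathcal B).
\end{equation}
The constants $C_1$ and $C_2$ depend only on $\omega_*$. We choose $P$ with $(P/2)^n\geq2C_2$.

Let $m(r)$ be the $\mu_S$-measure of the closed ball of radius $r$ about one of the centers. The radial primitive of $\Re\Omega_0$ has comass at most $r/n$ on the boundary of this ball, and the metric is Euclidean for $1<r<P/2$. Slicing gives $m(r)\le\frac rnm'(r)$ for almost every such $r$, so $r^{-n}m(r)$ is nondecreasing on $[1,P/2)$. The open balls of radius $P/2$ about the centers are disjoint, and they project to $\nu$ balls in $\R^n/\ell\Z^n$. Let $v_n$ be the volume of the unit ball in $\R^n$. Summing over the centers and using \eqref{eq:excess}, we obtain
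\[
(P/2)^n\mu_S(\mathcal B)\le\nu v_n(P/2)^n+C_2\,\mu_S(\mathcal B).
\]
So $\mu_S(\mathcal B)\le2\nu v_n$. This proves (a) and the bound $\mathcal E\le C$.

By (a) and the lower density bound, $\spt S$ meets a bounded number of the balls in $\mathcal B$. Their images under $y_j$ form a compact set $I_j\subset\R$ of bounded total length. For almost every $s\notin I_j$, Lemma~\ref{lem:cut} splits $S$ into two special Lagrangian cycles, one on each side of $\{y_j=s\}$. Their masses are nonnegative integer multiples of $\ell^n$ with sum $\ell^n$, so one of them is zero. Thus almost every number between the minimum and the maximum of $y_j$ on $\spt S$ belongs to $I_j$. This proves (b) for any value $b$ taken by $y$ on $\spt S$.

Now let $d(x)>R_0$, and put $r=c\,d(x)$ for a small dimensional constant $c$. There is a point of $\spt S$ over $x$. The ball of radius $r$ about it is Euclidean, and by (a) it contains mass at most $v_nr^n+C$. If $R_0$ is large, Allard's theorem shows that $S$ is a single graph of small slope in a concentric ball of comparable radius. By (b), this graph is nearly horizontal, and it is all of $S$ over a neighborhood of $x$ of comparable size. The functions $y_j$ are harmonic on it, so interior estimates give $|DW(x)|^2\le Cr^{-n}\mathcal E$.

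Fix a small $r_0>0$. The set $\{d\geq r_0\ell\}$ is connected and has intrinsic diameter $O(\ell)$, so $W$ has oscillation $O(\ell^{1-n/2})$ there. Take $b$ to be any value of $W$ on this set. Since $n/2>1$, integrating $DW$ radially toward the points $\ell q_k$ completes the proof of (c).
\end{proof}

\begin{proposition}[Stable absence of tori]\label{prop:stable}
For all large $\ell$ the following holds. For every $R>0$ and every sufficiently $C^\infty$-small function $\psi$ on $\{|y|\le R+\ell\}$, the form $\omega^\ell+dd^c\psi$ has no special Lagrangian torus contained in $\{|y|\le R\}$.
\end{proposition}

\begin{proof}
Suppose that the assertion fails along a sequence $\ell\to\infty$. For each such $\ell$ there are a number $R$, functions $\psi_i\to0$, and special Lagrangian tori $L_{\ell,i}\subset\{|y|\le R\}$ for $\omega^\ell+dd^c\psi_i$. By Lemma~\ref{lem:class}, these tori are homologous to $T$ and have mass $\ell^n$. A subsequence converges to a compact special Lagrangian cycle $S_\ell$ for $\omega^\ell$ in the same class.

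Let $b_\ell$ be given by Lemma~\ref{lem:estimates}. Choose a center $c_{k,m}$ with $|b_\ell-\Im c_{k,m}|\le\delta/2$, translate it to the origin, and lift to $\C^n$. By Lemma~\ref{lem:estimates}, a subsequence of the $S_\ell$ converges to a special Lagrangian cycle $S$ for the form
\[
\omega_0+\sum_{m\in\Z^n}dd^c\phi_*(z-iPm).
\]
The function $y$ is bounded on $\spt S$. Over the simply connected set $\{|x|>R_0\}$, the cycle $S$ is a Lagrangian graph satisfying the bounds in (c). Hence it has a planar end of some height $a$ with $|a|\le\delta/2$.

Since $|a|<1$, the set $\spt S\cap\{y_j\geq1\}$ is compact. The metric is Euclidean on $\{1<y_j<2\}$. By Lemma~\ref{lem:cut}, $S\res\{y_j>s\}$ is a compact calibrated cycle in $\C^n$ for almost every $s\in(1,2)$, and so it is zero. The same applies to $-y_j$. Thus $S$ is supported in $\{|y_j|\le1\text{ for all }j\}$. The limiting form equals $\omega_*$ on $\mathcal U$, because $P\geq8$. A diagonal sequence $L_{\ell,i(\ell)}$ now contradicts Proposition~\ref{prop:local}.
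\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Fix $\ell$ as in Proposition~\ref{prop:stable}. Let $\omega_{\mathrm{per}}$ be the pullback of $\ell^{-2}\omega^\ell$ under the map $z\mapsto\ell z$. Dilations and constant rescalings of the K\"ahler form preserve the special Lagrangian condition. Now apply the proposition with $\psi=0$ and $R$ arbitrary.
\end{proof}

\section{Compactifications and degenerations}\label{sec:global}

Let $(Y,\omega)$ be a compact K\"ahler manifold, and let $\Omega$ be a holomorphic volume form on an open subset $X\subset Y$. For $G\subset\R^n$, write $M_G=\{y\in G\}\subset\C^n/\Z^n$. A \emph{flat cylinder of period $|c|$} is an open subset of $X$ that is biholomorphic to $M_G$, with $G$ bounded and open, in such a way that $\omega=\tau\omega_0$ and $\Omega=c\,\Omega_0$ for constants $\tau>0$ and $c\neq0$. Let $G_R$ be the set of points of $G$ at distance more than $R$ from $\partial G$.

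\begin{lemma}[Transplanting the periodic form]\label{lem:transplant}
For every $A_0>0$ there is $R=R(n,A_0)$ with the following property. Given finitely many disjoint flat cylinders $M_G$, there is a K\"ahler form $\omega'\in[\omega]$ such that, for every K\"ahler form in $[\omega]$ close to $\omega'$, no special Lagrangian torus in $X$ of period at most $A_0|c|$ meets the corresponding set $M_{G_R}$. The $\omega'$-volume of $M_{G_R}$ is at least the $\omega$-volume of $M_{G_{R+2}}$.
\end{lemma}

\begin{proof}
The potential $\phi$ of $\omega_{\mathrm{per}}-\omega_0$ is a sum of terms supported in disjoint balls of radius less than $1$. In each cylinder, add to $\omega$ the form $\tau\,dd^c$ of those terms whose closed balls lie in $M_G$. The result $\omega'$ equals $\tau\omega_{\mathrm{per}}$ on $M_{G_2}$. The volume of each ball is unchanged, which gives the last assertion.

A special Lagrangian torus is minimal for the conformal metric in which $\Omega/|c|$ has the Euclidean norm of $\Omega_0$, and its volume is its period divided by $|c|$. On $M_{G_2}$ this metric does not depend on $\tau$ or $c$, and it has bounded geometry. By monotonicity, every unit ball in $M_{G_2}$ centered on the torus contains a definite amount of its volume. The torus is connected. Hence there is $R_1=R_1(n,A_0)$ such that a torus of period at most $A_0|c|$ that meets $\{y=y_0\}$, where $y_0\in G_{R_1+4}$, is contained in $\{|y-y_0|\le R_1\}$. This remains true for all K\"ahler forms close to $\omega'$.

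Let $R_2$ be $R_1$ plus the diameter of a period cell of $\phi$ in $y$, and put $R=2R_2+4$. A torus of period at most $A_0|c|$ that meets $M_{G_R}$ lies in one of finitely many tubes $\{|y-y_1|\le R_2\}$, where $y_1\in G_{R_2+4}$ belongs to the period lattice. By the $\partial\bar\partial$-lemma, a nearby cohomologous form is $\omega'+dd^c\psi$ with $\psi$ small. Apply Proposition~\ref{prop:stable}, rescaled, to each of these tubes.
\end{proof}

It remains to produce large flat cylinders. The first step is a standard normal form for $\Omega$. Put $\Omega_{\log}=d\log\zeta_1\wedge\dots\wedge d\log\zeta_n$.

\begin{lemma}\label{lem:normal}
Let $f$ be a holomorphic germ with $f(0)\neq0$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item On $\C^n$, some local change of coordinates preserving the coordinate hyperplanes transforms $f\Omega_{\log}$ into $f(0)\Omega_{\log}$.
\item On $\C^{n+1}$, some local change of coordinates preserving $t=\zeta_0\cdots\zeta_n$ transforms the relative form $f\Omega_{\log}$ into $c(t)\Omega_{\log}$, where $c$ is holomorphic and $c(0)=f(0)$.
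\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial^{(j)}=\zeta_j\partial_{\zeta_j}$ in case (a), and $\partial^{(j)}=\zeta_j\partial_{\zeta_j}-\zeta_0\partial_{\zeta_0}$ in case (b). These fields act on monomials with integer eigenvalues. Let $c$ be the sum of the terms of $f$ annihilated by all of them. Then $f-c=\sum_j\partial^{(j)}h_j$ for convergent series $h_j$ that vanish at $0$. Put $f_s=c+s(f-c)$. The time-one flow of $-f_s^{-1}\sum h_j\partial^{(j)}$ is defined near $0$ and pulls $f\Omega_{\log}$ back to $c\,\Omega_{\log}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Choose coordinates $\zeta$ at the crossing point in which $D=\{\zeta_1\cdots\zeta_n=0\}$ and $\Omega$ is a constant multiple of $\Omega_{\log}$, and trivialize $H$ there. The space $H^0(Y,kH)$ has a basis $s_\alpha$, indexed by a finite set $\mathcal A_k\subset\Z_{\geq0}^n$, such that $s_\alpha$ equals $\zeta^\alpha$ plus lexicographically higher terms. The closed convex hull of $\bigcup_k k^{-1}\mathcal A_k$ is the Okounkov body of $H$ for the flag cut out by the components of $D$. Its volume is $H^n/n!$ by \cite[Theorem~A]{LM}. We can therefore fix $k$ with $kH$ very ample, and smoothly bounded convex open sets
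\[
\Delta'\Subset\Delta''\Subset\Int\conv(k^{-1}\mathcal A_k),\qquad|\Delta'|>(1-\varepsilon)H^n/n!.
\]

Let $\tau>0$. Choose a smooth convex function $b$ on $\Delta''$ that vanishes on $\Delta'$ and tends to $+\infty$ at the boundary. Let $\Psi(y)$ be the Legendre transform of $|p|^2/(2\tau)+b(p)$. It is smooth on $\R^n$ with positive definite Hessian, its gradient lies in $\Delta''$, and it equals $\tau|y|^2/2$ on $G=\tau^{-1}\Delta'$. Compare it with
\[
\Phi_0=\frac1{4\pi k}\log\sum_{\alpha\in\mathcal A_k}|w^\alpha|^2=\frac1{4\pi k}\log\sum_{\alpha\in\mathcal A_k}e^{4\pi\alpha\cdot y}.
\]
We have $\Phi_0-\Psi\to+\infty$ as $|y|\to\infty$. So there are $C$ and $R'$ such that $\Psi+C>\Phi_0+2$ on $G$ and $\Psi+C<\Phi_0-2$ for $|y|\geq R'$.

Take an integer $B>\max_{\alpha\in\mathcal A_k}(\alpha_1+\dots+\alpha_n)$, and substitute $\zeta_j=\sigma^{B^{n-j}}w_j$. For small $\sigma>0$ this embeds $\{|y|\le R'+1\}$ in $Y\setminus D$, and it turns $\Omega$ into $c\,\Omega_0$ with $c$ independent of $\sigma$ and $\tau$. Let $\tilde s_\alpha$ be $s_\alpha$ divided by the power of $\sigma$ in its leading term. As $\sigma\to0$, we have $\tilde s_\alpha\to w^\alpha$ uniformly on $\{|y|\le R'+1\}$. The function
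\[
\Phi_\sigma=\frac1{4\pi k}\log\sum|\tilde s_\alpha|^2
\]
is a local potential of a K\"ahler form on $Y$ in $c_1(H)$, and $|\Phi_\sigma-\Phi_0|<1$ on that set when $\sigma$ is small. Replace $\Phi_\sigma$ there by $\rmax(\Phi_\sigma,\Psi+C)$. This gives a K\"ahler form $\omega\in c_1(H)$ for which $M_G$ is a flat cylinder of period $|c|$.

Apply Lemma~\ref{lem:transplant} with $A_0=A/|c|$. The number $R$ does not depend on $\tau$, and
\[
\int_{M_{G_{R+2}}}\frac{\omega^n}{n!}=\tau^n|G_{R+2}|\longrightarrow|\Delta'|\qquad\text{as }\tau\to0 .
\]
Fix a small $\tau$. Then, for every form close to $\omega'$, the closed set $Y\setminus M_{G_R}$ has less than the fraction $\varepsilon$ of the volume, and it contains all special Lagrangian tori of period at most $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
An ample line bundle $H$ is trivial on $(\C^*)^n$, so every K\"ahler form in $c_1(H)$ has a global potential there. By Lemma~\ref{lem:class}, every special Lagrangian torus has period $1$ with respect to $\Omega_0$. Apply Theorem~\ref{thm:log} to the toric boundary, with $A=1$. The tori miss a nonempty open set, so they cannot fill a dense subset of $(\C^*)^n$.
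\end{proof}

We now recall the setting of Theorem~\ref{thm:compact}; see \cite{BJ,Li}. We are given an algebraic family of polarized Calabi--Yau manifolds $(X_t,H)$, restricted to a small punctured disk. After a finite base change it has a projective semistable model $\mathcal X$, on which a multiple of $H$ extends to a relatively ample line bundle. Normalize $\Omega_t$ so that it extends to a holomorphic section of the relative canonical bundle that does not vanish identically on the central fiber. Call a component of the central fiber \emph{essential} if this section does not vanish along it. The degeneration is \emph{maximal} if some point lies on $n+1$ essential components. There are finitely many such points, which we call \emph{corners}. Near a corner, $t=\zeta_0\cdots\zeta_n$ and $\Omega_t=f\Omega_{\log}$ with $f(0)\neq0$. The \emph{vanishing torus} $T_t\subset X_t$ is obtained by fixing all the $|\zeta_j|$ near one corner.

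\begin{proof}[Proof of Theorem~\ref{thm:compact}]
After shrinking the disk, there is a K\"ahler form on $\mathcal X$ whose restriction to $X_t$ lies in $c_1(H)$. At each corner, choose coordinates as in Lemma~\ref{lem:normal}(b) on a small polydisk, with the polydisks disjoint. Choose a local potential $\varphi$ with $\varphi(0)=0$ and $\varphi>0$ elsewhere on the closed polydisk. There is $\kappa>0$ such that $\varphi>3\kappa$ near its boundary, and there is a smaller polydisk $\mathbb D$ on which $\varphi<\kappa/2$. These choices do not depend on $t$.

On $X_t$ write $\zeta_j=e^{-2\pi iz_j}$ for $1\le j\le n$. The part of $X_t$ in the larger polydisk has bounded $y$, so we can choose $\tau=\tau(t)>0$ with $\tau|y|^2/2<\kappa$ there. Replace $\varphi|_{X_t}$ by $\rmax(\varphi,\kappa+\tau|y|^2/2)$. We obtain a K\"ahler form in $c_1(H)$ for which each set $X_t\cap\mathbb D$ is a flat cylinder $M_G$. The simplex $G$ has fixed shape and size comparable to $|\log|t||$. The period of each cylinder has a nonzero limit as $t\to0$, and so does $|\int_{T_t}\Omega_t|$.

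We can therefore apply Lemma~\ref{lem:transplant} with a constant $A_0$, and hence a number $R$, independent of $t$. It gives an open set of K\"ahler forms for which all special Lagrangian tori of period at most $A|\int_{T_t}\Omega_t|$ avoid the sets $M_{G_R}$.

With respect to $|\Omega_t\wedge\overline\Omega_t|$, each $M_G$ has measure comparable to $|\log|t||^n$, and $M_G\setminus M_{G_R}$ has measure $O(|\log|t||^{n-1})$. The part of $X_t$ outside the polydisks $\mathbb D$ is covered by finitely many fixed normal crossing charts, each meeting at most $n$ essential components. Integration in polar coordinates shows that each such chart has measure $O(|\log|t||^{n-1})$; see \cite{BJ}. Thus the complement of the sets $M_{G_R}$ has the fraction $O(|\log|t||^{-1})$ of the total measure. This is less than $\varepsilon$ for small $t$.
\end{proof}

\end{document}
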